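\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Positive hulls of random walks and bridges via plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godland and Kabluchko expressed the expected sums of conic quermassintegrals
over the faces and over the tangent cones of positive hulls of random walks and
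bridges through Stirling numbers. We give a short proof of their formulas from
first principles. Since a wedge in a plane has two sides, the faces lost in a
projection from dimension $d$ to dimension $d-2$ can be counted on the facets.
This gives a recursion which reduces all the formulas to two facts about
one-dimensional paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem}

\subsection{Introduction}
By a \emph{cone} we mean the positive hull
$\pos\{x_1,\ldots,x_n\}=\{\sum_i\lambda_ix_i:\lambda_i\ge0\}$ of finitely many
vectors in $\R^d$. If the vectors are random and sufficiently symmetric, the
average shape of the cone may be the same for all distributions. Wendel's
formula~\cite{Wendel} for independent symmetric vectors is the classical example.

For the partial sums of a symmetric random walk, the probability that the cone
is not the whole space was found by Sparre Andersen~\cite{SA} for $d=1$, by
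Vysotsky and Zaporozhets~\cite{VZ} for $d=2$, and by Kabluchko, Vysotsky and
Zaporozhets~\cite{KVZa} for all $d$. Its complement is known as the
\emph{absorption probability}. Godland and Kabluchko~\cite{GK} went on to
determine, for walks and for bridges, the expectations of two families of
functionals, $Y_{m,l}$ and $Z_{j,k}$, which encode the face numbers and the
angle sums of the cone. Their proof rests on the absorption formula for joint
convex hulls of several walks and bridges~\cite{KVZb}, which comes from the
theory of hyperplane arrangements, and on summation identities
from~\cite{GKs}.

The aim of this note is to prove the same theorems, under the same assumptions,
without these tools. The idea is as follows. Project a cone $C\subseteq\R^d$
along a generic two-dimensional plane $V$. A face is lost exactly when $V$ cuts
its tangent cone in a wedge, and each of the two sides of this wedge lies in the
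span of a facet of $C$. So it suffices to know how many facets there are and how
much a typical facet contributes. The first question is one-dimensional, and its
answer is a Stirling number of the first kind. The second amounts to sorting a
list of real numbers, and its answer is a Stirling number of the second kind.
The projected cone comes from a walk or bridge in dimension $d-2$, so the face
numbers follow by induction. Both $Y_{m,l}$ and $Z_{j,k}$ are then read off from
the face numbers.

\subsection{Positive hulls of random walks and bridges}
Let $X_1,\ldots,X_n$ be random vectors in $\R^d$, not necessarily independent,
and put $S_i=X_1+\ldots+X_i$. We keep the notation of~\cite{GK}.

\subsubsection*{Type $A+$}
We speak of a \emph{random bridge}, and put $C_n^A=\pos\{S_1,\ldots,S_{n-1}\}$,
if
\begin{itemize}
\item[(Ex)] the law of $(X_1,\ldots,X_n)$ is invariant under permutations;
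\item[(Br)] $S_n=0$ a.s.;
\item[(GP$'$)] $n\ge d+1$, and a.s.\ any $d$ of $S_1,\ldots,S_{n-1}$ are
linearly independent.
\end{itemize}

\subsubsection*{Type $B+$}
We speak of a \emph{random walk}, and put $C_n^B=\pos\{S_1,\ldots,S_n\}$, if
\begin{itemize}
\item[($\pm$Ex)] the law of $(X_1,\ldots,X_n)$ is invariant under permutations
and under sign changes of the individual $X_i$;
\item[(GP)] $n\ge d$, and a.s.\ any $d$ of $S_1,\ldots,S_n$ are linearly
independent.
\end{itemize}

\section{Main results}

\subsection{Geometric functionals of convex cones}
Write $\cF_j(C)$ for the set of $j$-dimensional faces of a cone
$C\subseteq\R^d$ and $f_j(C)$ for their number. The \emph{tangent cone} at a
face $F$ is $T_F(C)=C+\lin F$. If $C$ is not a linear subspace, its $k$-th
\emph{conic quermassintegral} is
\begin{equation}\label{eq:U}
U_k(C)=\tfrac12\,\nu_{d-k}\{V: C\cap V\ne\{0\}\},\qquad 0\le k\le d,
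\end{equation}
where $\nu_{d-k}$ is the uniform distribution on the linear subspaces of
dimension $d-k$. For a linear subspace $C$, one sets $U_k(C)=1$ if $\dim C-k$ is
positive and odd, and $U_k(C)=0$ otherwise. The functionals in question, the
first of which is due to Hug and Schneider~\cite{HS}, are
\[
Y_{m,l}(C)=\sum_{F\in\cF_m(C)}U_l(F),\qquad
Z_{j,k}(C)=\sum_{F\in\cF_j(C)}U_k(T_F(C)).
\]

\subsection{Expected size functionals}
The Stirling numbers of the first kind and their $B$-analogues are given by
\[
t(t+1)\cdots(t+n-1)=\sum_k\stirling nk t^k,\qquad
(t+1)(t+3)\cdots(t+2n-1)=\sum_kB[n,k]\,t^k,
\]
and those of the second kind by
\[
\frac{(e^z-1)^k}{k!}=\sum_n\stirlingsec nk\frac{z^n}{n!},\qquad
B\{n,k\}=\sum_{p=k}^n2^{p-k}\binom np\stirlingsec pk .
\]
All four are $0$ unless $0\le k\le n$. The next two theorems are the main
results of~\cite{GK}.

\begin{theorem}[Type $A+$]\label{thm:A}
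Assume \textup{(Ex)}, \textup{(Br)} and \textup{(GP$'$)}. For
$0\le l<m\le d-1$,
\[
\E Y_{m,l}(C_n^A)=\frac2{n!}\Bigg(\sum_{r\ge1}\stirling{m+1}{l+2r}\Bigg)
\Bigg(\sum_{r\ge0}\stirling n{d-2r}\stirlingsec{d-2r}{m+1}\Bigg),
\]
and for $0\le j\le k\le d$,
\[
\E Z_{j,k}(C_n^A)=\frac{(j+1)!}{n!}\sum_{r\ge0}
\Bigg(\stirling n{d-2r}\stirlingsec{d-2r}{j+1}
-\stirling n{k-2r}\stirlingsec{k-2r}{j+1}\Bigg).
\]
\end{theorem}

\begin{theorem}[Type $B+$]\label{thm:B}
Assume \textup{($\pm$Ex)} and \textup{(GP)}. For $0\le l<m\le d-1$,
\[
\E Y_{m,l}(C_n^B)=\frac2{2^nn!}\Bigg(\sum_{r\ge0}B[m,l+2r+1]\Bigg)
\Bigg(\sum_{r\ge0}B[n,d-2r-1]\,B\{d-2r-1,m\}\Bigg),
\]
and for $0\le j\le k\le d$,
\begin{multline*}
\E Z_{j,k}(C_n^B)=\frac{j!}{2^{n-j}n!}\sum_{r\ge0}
\Big(B[n,d-2r-1]\,B\{d-2r-1,j\}\\
-B[n,k-2r-1]\,B\{k-2r-1,j\}\Big).
\end{multline*}
\end{theorem}

\subsection{A special case: Expected face numbers}
We reverse the order of~\cite{GK}, where the face numbers are a corollary, and
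compute them first. The following dictionary lets us treat both types at once.

A \emph{path of rank $N$} is a sequence $X$ of $N+1$ vectors with sum $0$ in
type $A$, and an arbitrary sequence of $N$ vectors in type $B$. In both cases it
has partial sums $S_1,\ldots,S_N$ and a cone $C=C(X)=\pos\{S_1,\ldots,S_N\}$.
A group $W_N$ of order $w_N$ acts on these paths:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & W_N & w_N & a(N,k) & b(k,j)\\ \hline
\text{type }A & \text{permutations} & (N+1)! & \stirling{N+1}{k+1}
 & \stirlingsec{k+1}{j+1}\\
\text{type }B & \text{signed permutations} & 2^NN! & B[N,k] & B\{k,j\}
\end{array}
\]
A path in $\R^d$ is in \emph{general position} if any $\min(N,d)$ of
$S_1,\ldots,S_N$ are linearly independent. A random path is \emph{admissible}
if it is a.s.\ in general position and its law is $W_N$-invariant. Thus
$C_n^A$ and $C_n^B$ are the cones of admissible paths of rank $N=n-1\ge d$ and
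$N=n\ge d$, respectively.

A face of $C$ is \emph{proper} if it differs from $C$. Let $f_j^*(C)$ be the
number of proper $j$-faces, so that $f_j^*(C)=f_j(C)$ for $j<\dim C$, and
$f_j^*(C)=0$ otherwise.

\begin{theorem}\label{thm:f}
For an admissible path of rank $N\ge1$ in $\R^d$, where $0\le d\le N$, and all
$j\ge0$,
\[
\E f_j^*(C)=\Phi_j(N,d):=\frac{2w_j}{w_N}\sum_{r\ge0}a(N,d-1-2r)\,b(d-1-2r,j).
\]
\end{theorem}

The case $j=0$ is the absorption formula of~\cite{KVZa}, which is therefore
reproved along the way.

\section{Comparison to other proofs}

The absorption formula has been revisited several times. Petrov,
Randon-Furling and Zaporozhets~\cite{PRZ} obtained its generating function from
the conic Gauss--Bonnet formula. Kabluchko and Tarasov~\cite{KT} proved it by
wall crossing, and named face numbers and positive hulls as likely further
applications. Bolotin and Zaporozhets~\cite{BZ} derived it, also for several
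walks, from an identity for valuations and Wendel's formula.
Barysheva~\cite{Bar} generalized it using hyperplane arrangements. Such results
can stand in for the absorption formula in~\cite{GK}, but the passage from there
to $Y_{m,l}$ and $Z_{j,k}$ still has to be made. The proof below needs no
absorption formula in dimension $d\ge2$, no intrinsic volumes, and no Crofton or
Gauss--Bonnet formula. From convex geometry it uses only the separation theorem
and the standard description of the faces of a cone.

The closest predecessor of our argument is the planar one of Vysotsky and
Zaporozhets~\cite{VZ}, who obtain the absorption probability from the edges
through the origin. This is the case $d=2$, $j=0$ of our recursion. Their count
of facets, which builds on Barndorff-Nielsen and Baxter~\cite{BNB}, is
Lemma~\ref{lem:facets} for walks.

Other ingredients have precedents too. Lemma~\ref{lem:proj} is a conic form of
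a fact underlying the projection formulas of Gr\"unbaum~\cite{Gr} and
Affentranger and Schneider~\cite{AS}; using it to turn face numbers into angle
sums is the method of~\cite{GKZ}. Lemma~\ref{lem:wedge} adapts the familiar
observation that a generic line meets the boundary of a convex body twice or
not at all. Lemma~\ref{lem:1d} consists of the cycle lemma and Sparre Andersen's
theorem, with standard proofs. Symmetrizing the block sums of a face is a step
in~\cite{GK}. In Lemma~\ref{lem:typical} it is done by a bijection, using a
time reversal that also appears in~\cite{KT}, so no face probabilities are
needed. The count in Lemma~\ref{lem:sort} is the one behind the internal angles
of Weyl chambers; see~\cite{GKs}. What is new, to our knowledge, is the
recursion~\eqref{eq:rec} from $d$ to $d-2$ and the resulting derivation of the
theorems.

\section{Proofs}

\subsection{Projections and plane sections}
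Consider a fixed path of rank $N\ge1$ in general position in $\R^d$. For
$I\subseteq[N]=\{1,\ldots,N\}$ put $F_I=\pos\{S_i:i\in I\}$ and $L_I=\lin F_I$.
Call $I\ne[N]$ \emph{facial} if there is a vector $u$ with
\begin{equation}\label{eq:facial}
\langle u,S_i\rangle=0\quad(i\in I),\qquad
\langle u,S_i\rangle>0\quad(i\notin I).
\end{equation}
By general position this forces $|I|<\min(N,d)$ and $\dim F_I=|I|$. So
$I\mapsto F_I$ is a bijection from the facial sets of size $j$ onto the proper
$j$-faces of $C$. The tangent cone at $F_I$ is $C+L_I$, and
by~\eqref{eq:facial} it is not a linear subspace.

Call a linear subspace $V$ of codimension $k\le\min(N,d)$ \emph{generic} if
$V\cap L_J=\{0\}$ whenever $|J|\le k$. The orthogonal projection $X|V^\perp$ of
the path is then in general position in $V^\perp\cong\R^k$, and its cone is
$C|V^\perp$. For a fixed path, $\nu_{d-k}$-almost every $V$ is generic. Hence,
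by Fubini's theorem, if $X$ is admissible, then almost every $V$ is a.s.\
generic, and for such $V$ the path $X|V^\perp$ is admissible.

\begin{lemma}\label{lem:proj}
If $V$ is generic, then $f_j^*(C)-f_j^*(C|V^\perp)$ is the number of proper
$j$-faces $F$ of $C$ with $T_F(C)\cap V\ne\{0\}$.
\end{lemma}

\begin{proof}
A set $I\ne[N]$ is facial for the projected path if and only
if~\eqref{eq:facial} has a solution $u\in V^\perp$. In that case $I$ is facial
for $X$, we have $|I|<k$, and
\[
(C+L_I)\cap V=(C+L_I)\cap u^\perp\cap V=L_I\cap V=\{0\}.
\]
Conversely, let $I$ be facial for $X$ with $(C+L_I)\cap V=\{0\}$. The polytope
$K=\conv\{S_i:i\notin I\}$ misses $L_I$ by~\eqref{eq:facial}. It then misses
$L_I+V$ as well, because $K+L_I$ contains no non-zero vector of $V$. Strict
separation of $K$ from the subspace $L_I+V$ gives a solution $u\in V^\perp$
of~\eqref{eq:facial}.
\end{proof}

Now let $N\ge d\ge2$ and let $V$ be a generic plane, so that $k=d-2$. If $G$ is
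a facet of $C$, then $V$ is complementary to the span of $d-2$ of its
generators, and so $V\cap\lin G$ is a line. Let $\pm v$ be its unit vectors and
put
\[
\tau_j(G)=\tfrac12\,\#\{F\in\cF_j(G):v\in T_F(G)\}
+\tfrac12\,\#\{F\in\cF_j(G):-v\in T_F(G)\}.
\]

\begin{lemma}\label{lem:wedge}
For a generic plane $V$ and $0\le j\le d-1$,
\[
f_j^*(C)-f_j^*(C|V^\perp)=\sum_{G\in\cF_{d-1}(C)}\tau_j(G).
\]
\end{lemma}

\begin{proof}
Fix $F\in\cF_j(C)$. The cone $T=T_F(C)\ne\R^d$ has dimension $d$. Its faces are
the cones $T_F(G)$, where $G$ runs through the faces of $C$ containing $F$, and
$\lin T_F(G)=\lin G$. By genericity, $V$ meets the faces of $T$ of dimension at
most $d-2$ only at $0$. Hence each unit vector in $V\cap\partial T$ lies in
exactly one facet of $T$, and near that vector $T\cap V$ coincides with a
half-plane.

Therefore $T\cap V$, which is not all of $V$, is either $\{0\}$ or a
two-dimensional wedge (possibly a half-plane) whose two sides make up
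$V\cap\partial T$. So the number of pairs $(G,v)$, with $G\supseteq F$ a facet
of $C$ and $v$ a unit vector in $V\cap T_F(G)$, is $2$ if $T\cap V\ne\{0\}$ and
$0$ otherwise. Sum over $F$ and apply Lemma~\ref{lem:proj}.
\end{proof}

\subsection{Rearranging the increments}
If $X$ is admissible, then a.s.\ all paths $gX$, $g\in W_N$, are in general
position, and an a.s.\ generic $V$ is a.s.\ generic for all of them. The law of
$X$ does not change when we apply an independent uniform element $g$ of a
subgroup of $W_N$. So we may compute expectations by fixing $X$ and averaging
over $g$.

Cutting $X$ after the positions in a $j$-element set $I\subseteq[N]$ produces
$j+1$ \emph{blocks}, of lengths $n_1,\ldots,n_{j+1}$. In type $B$ we call the
last block \emph{open}; it may be empty. All other blocks, and all blocks in
type $A$, are non-empty and are called \emph{closed}. The sums of the closed
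blocks span $L_I$. Hence:
\begin{equation}\label{eq:blocks}
\parbox{0.84\textwidth}{modulo $L_I$, the vectors $S_i$, $i\in[N]\setminus I$,
are the partial sums formed within the individual blocks, the totals of the
closed blocks being omitted.}
\end{equation}
Let $W_I\subseteq W_N$ be the subgroup that permutes the increments within each
block and changes signs in the open block. It fixes $S_i$ for all $i\in I$.

Sums over $I$ are sums over block lengths, that is, coefficients of products of
power series. With $\lambda(z)=-\log(1-z)=\sum_{p\ge1}z^p/p$, the coefficients
we shall meet are
\begin{align}
\frac{w_k}{w_N}\,a(N,k)&=
\begin{cases}
[z^{N+1}]\,\lambda(z)^{k+1}&\text{in type }A,\\
[z^N]\,\lambda(z)^k(1-z)^{-1/2}&\text{in type }B,
\end{cases}\label{eq:a}\\
\frac{w_j}{w_m}\,b(m,j)&=
\begin{cases}
[z^{m+1}]\,(e^z-1)^{j+1}&\text{in type }A,\\
[z^m]\,(e^z-1)^je^{z/2}&\text{in type }B.
\end{cases}\label{eq:b}
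\end{align}
For~\eqref{eq:a}, compare powers of $t$ in the binomial series
$(1-z)^{-t}=e^{t\lambda(z)}$ and $(1-z)^{-(t+1)/2}=(1-z)^{-1/2}e^{t\lambda(z)/2}$.
Equation~\eqref{eq:b} restates the definitions of the Stirling numbers of the
second kind.

\begin{lemma}\label{lem:1d}
Let $y_1,\ldots,y_p$ be real numbers.
\begin{enumerate}
\item[(a)] Suppose that their sum is $0$ and no non-empty proper subfamily has
sum $0$. After a uniform permutation, the first $p-1$ partial sums are all
positive with probability $1/p$.
\item[(b)] Suppose that no non-empty subfamily has sum $0$, whatever signs are
attached. After a uniform signed permutation, all partial sums are positive with
probability $q_p:=[z^p](1-z)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exactly one of the $p$ cyclic shifts of any ordering works, namely the one
starting at the unique minimum of the partial sums.

(b) Use induction on $p$, the case $p=0$ being trivial, and call the probability
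$P$. Let $y'_1,\ldots,y'_p$ be the rearranged sequence. Its partial sums at
times $0,\ldots,p$ have a unique minimum. This occurs at time $i$ if and only if
both $(-y'_i,\ldots,-y'_1)$ and $(y'_{i+1},\ldots,y'_p)$ have only positive
partial sums. Given which numbers occupy the first $i$ places, these two
sequences are independent uniform signed permutations. Hence
$1=2P+\sum_{0<i<p}q_iq_{p-i}$. Since $\sum_{i=0}^pq_iq_{p-i}=[z^p](1-z)^{-1}=1$
and $q_0=1$, we get $P=q_p$.
\end{proof}

\begin{lemma}\label{lem:facets}
For an admissible path of rank $N\ge d\ge1$ in $\R^d$,
\[
\E f_{d-1}(C)=\frac{2w_{d-1}}{w_N}\,a(N,d-1).
\]
\end{lemma}

\begin{proof}
Let $|I|=d-1$. Fix $X$ and apply a uniform element of $W_I$. This leaves the
hyperplane $L_I$ unchanged; let $u$ be a normal vector. The set $I$ is facial if
and only if the numbers $\langle u,S_i\rangle$, $i\notin I$, are all positive or
all negative. By general position they are non-zero for every rearrangement. So,
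by~\eqref{eq:blocks}, Lemma~\ref{lem:1d} applies to the numbers
$\pm\langle u,X_i\rangle$ in each block: part (a) to the closed blocks and part
(b) to the open one. The blocks are rearranged independently, whence
\[
\P[I\text{ is facial}]=\frac{2}{n_1\cdots n_d}\quad\text{in type }A,\qquad
\P[I\text{ is facial}]=\frac{2q_{n_d}}{n_1\cdots n_{d-1}}\quad\text{in type }B.
\]
Sum over $I$ using~\eqref{eq:a}.
\end{proof}

The next lemma says that the typical face is again the cone of an admissible
path.

\begin{lemma}\label{lem:typical}
Let $X$ be an admissible path of rank $N\ge d$ in $\R^d$ and let
$1\le m\le d-1$. There is an admissible path $X'$ of rank $m$ in $\R^d$, of the
same type, such that for all measurable $\varphi\ge0$,
\[
\E\sum_{F\in\cF_m(C)}\varphi(F)=\E f_m(C)\cdot\E\varphi(C(X')).
\]
\end{lemma}

\begin{proof}
For $|I|=m$ let $X^I$ be the sequence of the sums of the closed blocks. This is
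a path of rank $m$ with partial sums $S_i$, $i\in I$. It is a.s.\ in general
position, and $C(X^I)=F_I$. The measure
\[
\mu(\,\cdot\,)=\sum_{|I|=m}\P\big[I\text{ is facial},\ X^I\in\cdot\,\big]
\]
has mass $\E f_m(C)$, which is positive by Lemma~\ref{lem:facets} because every
facet has $m$-faces. Let $X'$ have law $\mu/\E f_m(C)$. It remains to show that
$\mu$ is invariant under each $h\in W_m$.

Permute the closed blocks of $X$ as $h$ permutes their sums. Wherever $h$
changes a sign, replace the block $(x_1,\ldots,x_p)$ by $(-x_p,\ldots,-x_1)$.
This defines an element $g\in W_N$ and a new set of cuts $I'$, depending only on
$I$ and $h$, with $(gX)^{I'}=hX^I$. The map $I\mapsto I'$ is a bijection, since
it just permutes block lengths.

These moves preserve $L_I$, the span of the closed block sums. They also
preserve the collection of residues in~\eqref{eq:blocks}, because
\[
-x_p-\ldots-x_{i+1}\equiv x_1+\ldots+x_i\pmod{L_I}.
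\]
Condition~\eqref{eq:facial} involves only $L_I$ and these residues. So $I$ is
facial for $X$ if and only if $I'$ is facial for $gX$. As $gX$ has the law of
$X$,
\[
\P\big[I\text{ is facial},\ hX^I\in\cdot\,\big]
=\P\big[I'\text{ is facial},\ X^{I'}\in\cdot\,\big].
\]
Summing over $I$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $X$ be an admissible path of rank $m=d-1\ge1$ in $\R^d$, and let the plane
$V$ be a.s.\ generic for it. Then, for $0\le j\le m$,
\[
\E\tau_j(C(X))=\frac{w_j}{w_m}\,b(m,j).
\]
\end{lemma}

\begin{proof}
Fix $X$ and apply a uniform $g\in W_m$. The span of $G=C(X)$ does not change, so
we may fix either of the unit vectors $v\in V\cap\lin G$. Write
$v=\sum_iy_iX_i$, and put $y_{m+1}=0$ in type $B$. Summation by parts gives, in
both types,
\[
v=\sum_{i=1}^m(y_i-y_{i+1})S_i .
\]
When $g$ is applied to the increments, the same holds with $g$ applied to their
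coefficients $y_i$. By genericity, no difference $y_i-y_{i+1}$ vanishes for any
$g$. So the $y_i$ are distinct in type $A$, and $|y_1|,\ldots,|y_m|$ are
distinct and non-zero in type $B$.

Since $S_1,\ldots,S_m$ are linearly independent, the $j$-faces of $G$ are all
the $F_I$ with $|I|=j$, and $v\in T_{F_I}(G)=G+L_I$ if and only if
$y_i>y_{i+1}$ for all $i\in[m]\setminus I$. This means that the coefficients
decrease within each block and are positive in the open block. Exactly one
element of each coset $W_Ig$ achieves this, so the probability is
\[
\frac1{|W_I|}=\frac1{n_1!\cdots n_{j+1}!}\quad\text{in type }A,\qquad
\frac1{|W_I|}=\frac{2^{-n_{j+1}}}{n_1!\cdots n_{j+1}!}\quad\text{in type }B.
\]
Sum over $I$ using~\eqref{eq:b}.
\end{proof}

\subsection{Expected face numbers: Proof of Theorem~\ref{thm:f}}
Both sides vanish for $j\ge d$, which covers $d=0$. The case $d=1$, $j=0$ is
Lemma~\ref{lem:facets}. Let $d\ge2$ and $j\le d-1$. Take $X'$ from
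Lemma~\ref{lem:typical} with $m=d-1$, and choose a plane $V$ that is a.s.\
generic for both $X$ and $X'$. By Lemmas~\ref{lem:wedge} and~\ref{lem:typical},
followed by Lemmas~\ref{lem:facets} and~\ref{lem:sort},
\begin{equation}\label{eq:rec}
\E f_j^*(C)-\E f_j^*(C|V^\perp)
=\E f_{d-1}(C)\cdot\E\tau_j(C(X'))
=\frac{2w_j}{w_N}\,a(N,d-1)\,b(d-1,j).
\end{equation}
The right-hand side is $\Phi_j(N,d)-\Phi_j(N,d-2)$. Since $X|V^\perp$ is an
admissible path of rank $N$ in dimension $d-2$, the theorem follows by induction
on $d$.\qed

\subsection{Expected size functionals: Proof of Theorems~\ref{thm:A}
and~\ref{thm:B}}
Take an admissible path of any rank $N\ge1$ in $\R^d$, and let
$j<\min(N,d)$ and $k\le\min(N,d)$. In Lemma~\ref{lem:proj}, take expectations
and integrate over $V$ with respect to $\nu_{d-k}$. By~\eqref{eq:U} and
Theorem~\ref{thm:f}, applied to $X|V^\perp$,
\begin{equation}\label{eq:Z}
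2\,\E Z_{j,k}(C)=\E f_j(C)-\Phi_j(N,k).
\end{equation}

\subsubsection*{The functionals $Z_{j,k}$}
For $N\ge d$, this and Theorem~\ref{thm:f} give
\[
\E Z_{j,k}(C)=\tfrac12\big(\Phi_j(N,d)-\Phi_j(N,k)\big).
\]
The remaining case $j=k=d$ is trivial, both sides being $0$. With $N=n-1$ in
type $A$ and $N=n$ in type $B$, these are the stated formulas for $Z_{j,k}$.

\subsubsection*{The functionals $Y_{m,l}$}
Let $0\le l<m\le d-1$ and take $X'$ from Lemma~\ref{lem:typical}. The cone
$C(X')$ has the single $0$-face $\{0\}$ and is its own tangent cone there.
Apply~\eqref{eq:Z} to $X'$ with $j=0$ and $k=l$. As $w_0=1$ and $b(i,0)=1$ for
$i\ge0$,
\[
\E U_l(C(X'))=\frac12-\frac1{w_m}\sum_{r\ge0}a(m,l-1-2r)
=\frac1{w_m}\sum_{r\ge0}a(m,l+1+2r).
\]
The second equality holds because the polynomial $\sum_ia(m,i)t^i$ equals $w_m$
at $t=1$ and $0$ at $t=-1$, so that its even and its odd coefficients each sum
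to $w_m/2$. Now Lemma~\ref{lem:typical} and Theorem~\ref{thm:f} yield
\begin{align*}
\E Y_{m,l}(C)&=\E U_l(C(X'))\cdot\Phi_m(N,d)\\
&=\frac2{w_N}\Bigg(\sum_{r\ge0}a(m,l+1+2r)\Bigg)
\Bigg(\sum_{r\ge0}a(N,d-1-2r)\,b(d-1-2r,m)\Bigg).
\end{align*}
With $N=n-1$ in type $A$ and $N=n$ in type $B$, these are the stated formulas
for $Y_{m,l}$.\qed

\end{document}
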